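\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\TR{\mathcal{T}(\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Self-decomposability and Bondesson's criterion on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondesson proved that hyperbolically completely monotone (HCM) densities on the half-line are generalized gamma convolutions, hence self-decomposable. We establish a counterpart of this theorem on the whole line. We construct a class of densities on $\RR$ which contains the Cauchy density, is closed under pointwise products and lies in Thorin's class. We then prove that this class is maximal, up to one Cauchy factor. No symmetry is required. The main step is a sharp extension of Bondesson's theorem: for $a,b>0$, the variable $aU-b/U+c\log U$ belongs to Thorin's class for every $U$ with an HCM density if and only if $0\le c\le 2\sqrt{ab}$.
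\end{abstract}

\maketitle

\section{Introduction}

A law with characteristic function $\phi$ is self-decomposable when, for each $c\in(0,1)$, $\phi(t)$ is the product of $\phi(ct)$ and a characteristic function; see \cite{Sat99}. Most classical examples lie in Thorin's class $\TR$. This is the smallest class that contains the gamma laws and their reflections and is closed under convolution and weak limits \cite{Tho78,Bon92}. All its members are self-decomposable, and those carried by $[0,\infty)$ are the generalized gamma convolutions (GGC). We call a nonnegative integrable function a \emph{Thorin density} if, once normalized, it is the density of a law in $\TR$.

On the half-line there is a general way to recognize such densities. A function $h:(0,\infty)\to(0,\infty)$ is \emph{hyperbolically completely monotone} (HCM) if $h(uv)h(u/v)$ is completely monotone in $v+1/v$ for each $u>0$. Extending Thorin's work on the lognormal law, Bondesson showed that every integrable HCM function is a Thorin density \cite[Chapter 5]{Bon92}. The criterion is easy to use because products of HCM functions are HCM, so a density can be checked one factor at a time.

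Densities on the whole line have mostly been treated one family at a time. Grosswald \cite{Gro76} dealt with the Student laws, and Halgreen \cite{Hal79} with the generalized hyperbolic laws. Kloster \cite{Klo26} recently characterized the characteristic functions of $\TR$, and used a closure property to show that the Johnson $S_U$ and Pearson IV laws belong to it. The answer can be very sensitive to the form of the density. Settling a question of Yano, Yano and Yor \cite{YYY09}, Wang \cite{Wan26} and Wang and Yin \cite{WY26} showed that the $\alpha$-Cauchy density $C/(1+|x|^\alpha)$ is infinitely divisible for $1<\alpha\le2$, but self-decomposable only for $\alpha=2$. Products are delicate too: a product of Cauchy densities need not be infinitely divisible, even if the factors are centered (Remark \ref{rem}). This leads to the following question.

\begin{center}
\textbf{Problem:} \textit{Which class of densities on $\RR$ plays the role of the HCM densities?}
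\end{center}

We give an answer built around the Cauchy density. Consider the increasing bijection of $\RR$
\[
\kappa(y)=\frac{y+\sinh y}{\pi},
\]
and let $\cH$ be the set of functions $f:\RR\to(0,\infty)$ such that $u\mapsto f(\kappa(\log u))$ is HCM. It is closed under products, positive powers and positive pointwise limits. Lemma \ref{lem} below shows that it contains $(1+x^2)^{-1}$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $f\in\cH$ and $\gamma\ge2/3$. If $f(x)(1+x^2)^{-\gamma}$ is integrable, then it is a Thorin density. In particular, the corresponding law is self-decomposable.
\item[(ii)] Conversely, let $f:\RR\to(0,\infty)$ be bounded and of class $C^1$. If $f(x)^ng(x)/(1+x^2)$ is a Thorin density for every integer $n\ge1$ and every bounded $g\in\cH$, then $f\in\cH$.
\end{itemize}
\end{theorem}

By (i), the functions $g(x)/(1+x^2)$, with $g\in\cH$ bounded, form a multiplicative semigroup of Thorin densities. By (ii), every larger semigroup of bounded positive $C^1$ Thorin densities is contained in $\cH$. In this sense the class is maximal up to one Cauchy factor.

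Our results give explicit self-decomposable densities depending on arbitrary HCM functions or GGCs.

\begin{corollary}\label{cor}
The following functions are Thorin densities on $\RR$.
\begin{itemize}
\item[(i)] $h\big(x+\sqrt{1+x^2}\big)\big/\sqrt{1+x^2}$, where $h$ is HCM and $\int_0^\infty h(u)\,du/u<\infty$.
\item[(ii)] The function
\[
(1+x^2)^{-\gamma}\,e^{\beta x-\alpha\sqrt{1+x^2}}\;h_1\big(\sqrt{1+x^2}\big)\,\big|h_2\big((1+ix)^{2/3}\big)\big|^2,
\]
where $\gamma\ge2/3$, $|\beta|\le\alpha$, and $h_1,h_2$ are Laplace transforms of GGCs.
\end{itemize}
\end{corollary}

A lognormal $h$ in (i) gives Kloster's theorem on the Johnson $S_U$ laws. The simplest case of (ii) is the Student law with at least $1/3$ degrees of freedom.

Theorem \ref{main} (i) and Corollary \ref{cor} (i) are the two endpoint cases of the next theorem.

\begin{theorem}\label{trans}
Let $a,b>0$ and $c\in\RR$. The law of
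\[
aU-\frac bU+c\log U
\]
belongs to $\TR$ for every random variable $U$ with an HCM density if and only if $0\le c\le2\sqrt{ab}$. When $c>2\sqrt{ab}$, it can even fail to be infinitely divisible.
\end{theorem}

Taking $c=0$ and letting $b\downarrow0$ gives back Bondesson's theorem. Our proof borrows his hyperbolic substitution in a product of two transforms, a device which also underlies \cite{Klo26}. The new point is that, after a shift of contour, the product becomes a positive mixture of Macdonald functions $K_{i\mu}(x)$ with $x\ge\mu$, where these functions do not oscillate.

Membership in $\cH$ can be tested on the logarithmic derivative of $f$, with no reference to $\kappa$. Put
\[
D_\pm=\{z:\pm\Re z>0,\ \Im z>0\}\cup\{z:\Im z>1\},\qquad \ell_\pm=\{i\mp t:t>0\}.
\]
The half-line $\ell_\pm$ is part of the boundary of $D_\pm$.

\begin{lemma}\label{lem}
Let $f>0$ on $\RR$, and suppose that $\rho=-f'/f$ extends holomorphically to the strip $|\Im z|<1$. Suppose also that $\rho$ continues from $\{\pm\Re z>0,\ 0<\Im z<1\}$ to a function $\rho_\pm$ which is holomorphic on $D_\pm$ and continuous on $D_\pm\cup\ell_\pm$. Assume that, for some $\gamma,\alpha_+,\alpha_-\ge0$,
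\begin{equation}\label{score}
\Im\rho_\pm\le0\ \text{ on }\ell_\pm,\qquad
\lim_{z\to i}(z-i)\rho_\pm(z)=\gamma,\qquad
\lim_{z\to\infty}\rho_\pm(z)=\pm\alpha_\pm .
\end{equation}
Then $(1+u)^{3\gamma}f(\kappa(\log u))$ is HCM. In particular $f\in\cH$.
\end{lemma}

Like Bondesson's criterion, ours does not capture every Thorin density. For instance, it misses the Student laws with fewer than $1/3$ degrees of freedom, and we do not know whether the exponent $2/3$ in Theorem \ref{main} can be lowered.

Theorem \ref{trans} is proved in Section \ref{s2} and Theorem \ref{main} in Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain the proofs of Lemma \ref{lem} and Corollary \ref{cor}. Throughout, $\HH$ denotes the open upper half-plane.

\section{Proof of Theorem \ref{trans}}\label{s2}

We use three standard facts from \cite[Chapters 5 and 7]{Bon92}.
\begin{itemize}
\item[(F1)] A positive $C^1$ function $h$ is HCM if and only if $-uh'(u)/h(u)$ extends holomorphically to $\CC\setminus(-\infty,0]$ with nonnegative imaginary part on $\HH$. This is the canonical representation of HCM functions, read through Nevanlinna's formula. The class is closed under products, positive powers, dilations and positive pointwise limits. It contains $u^\beta$ $(\beta\in\RR)$, $e^{-u}$, $e^{-1/u}$ and $(1+u)^{-1}$.
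\item[(F2)] Every law with an HCM density is a weak limit of laws with densities of the form $Cu^{\beta-1}\prod_{j=1}^N(1+t_ju)^{-\gamma_j}$, where $t_j,\gamma_j>0$ and $0<\beta<\sum\gamma_j$.
\item[(F3)] A law is in $\TR$ if and only if its characteristic function extends from $(0,\infty)$ to a zero-free holomorphic function $\Phi$ on $\{\Re z>0\}$ with $\Re(\Phi'/\Phi)\le0$.
\end{itemize}
Indeed, (F3) is the differentiated form of Thorin's representation
\[
\log\Phi(z)=i\beta z-\frac{\sigma^2z^2}{2}+\int_{\RR\setminus\{0\}}\Big(\log\frac{x}{x-iz}-\frac{izx}{1+x^2}\Big)\,\mathcal U(dx),\qquad \mathcal U\ge0,
\]
combined with Nevanlinna's formula for $-\Phi'/\Phi$. The inequality in (F3) says that $|\Phi|$ is nonincreasing along horizontal half-lines.

Put $Y=\log U+\frac12\log(a/b)$. The variable in the theorem is an increasing affine function of $\sinh Y+cY/(2\sqrt{ab})$, and $e^Y$ has an HCM density. So we may assume that $a=b=1/2$. The variable is then
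\[
X=\sinh Y+cY,
\]
and the condition reads $0\le c\le1$. Let $q$ denote the density of $Y$.

We need the Macdonald function $K_\nu(z)=\frac12\int_\RR e^{-z\cosh y+\nu y}\,dy$, $\Re z>0$.

\medskip
\textbf{Claim 1.} \textit{Let $\mu\ge0$. On $\{x>0:x\ge\mu\}$, the function $K_{i\mu}$ is positive and decreasing, and $K_{i\mu}\le K_{i\nu}$ for $0\le\nu\le\mu$.}
\medskip

The claim is classical, and a proof is included at the end of this section.

\medskip
\textbf{Sufficiency:} Let $0\le c\le1$. Since $\TR$ is weakly closed, (F2) allows us to take
\[
q(y)=Ce^{\beta y}\prod_{j=1}^N(1+t_je^y)^{-\gamma_j}.
\]
This function is holomorphic for $|\Im y|<\pi$ and decays exponentially in the strip $0\le\Im y\le\pi/2$. For $t>0$, the function $e^{it(\sinh y+cy)}$ is bounded in that strip. Moving the contour to $\Im y=\pi/2$, we obtain $\EE[e^{itX}]=\Phi(t)$, where
\begin{equation}\label{Phi}
\Phi(z)=\int_\RR\exp\Big\{-z\Big(\cosh y+\frac{\pi c}2-icy\Big)\Big\}\,q\Big(y+\frac{i\pi}2\Big)\,dy .
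\end{equation}
The function $\Phi$ is holomorphic for $\Re z>0$. By (F3), it is enough to prove that $|\Phi(t+i\sigma)|^2$ is positive and nonincreasing in $t>0$ for each real $\sigma$.

Write $\Phi(z)\overline{\Phi(z)}$ as a double integral in $(y_1,y_2)$, and set $y_1=m+\xi$, $y_2=m-\xi$. For $z=t+i\sigma$, the exponential factors multiply to
\[
\exp\{-2t\cosh m\cosh\xi-2i\sigma\sinh m\sinh\xi+2ict\xi-\pi ct-2c\sigma m\}.
\]
Next, $(1+it_je^{m+\xi})(1-it_je^{m-\xi})=1+t_j^2e^{2m}+2it_je^m\sinh\xi$, and both factors on the left have positive real part. Hence
\[
q\Big(m+\xi+\frac{i\pi}2\Big)\,q\Big(m-\xi-\frac{i\pi}2\Big)=\Big|q\Big(m+\frac{i\pi}2\Big)\Big|^2\,\EE\big[e^{-iG_m\sinh\xi}\big],
\qquad G_m=\sum_{j=1}^N\frac{2t_je^m}{1+t_j^2e^{2m}}\,\Gamma_j,
\]
where the $\Gamma_j$ are independent standard gamma variables with shapes $\gamma_j$. The factor $e^{-2t\cosh m\cosh\xi}$ justifies the use of Fubini's theorem, which gives
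\begin{equation}\label{mix}
|\Phi(t+i\sigma)|^2=2\int_\RR\Big|q\Big(m+\frac{i\pi}2\Big)\Big|^2e^{-2c\sigma m}\;\EE\big[I(2t;\cosh m,\,G_m+2\sigma\sinh m)\big]\,dm,
\end{equation}
where
\[
I(\tau;A,p)=e^{-\pi c\tau/2}\int_\RR\exp\{-\tau A\cosh\xi-ip\sinh\xi+ic\tau\xi\}\,d\xi .
\]
In \eqref{mix}, $t$ appears only as the first argument of $I$. It therefore suffices to show that $I(\tau;A,p)$ is positive and nonincreasing in $\tau>0$ for all $A\ge1$ and $p\in\RR$.

Write $p+i\tau A=Re^{i\theta}$ with $R>0$ and $0<\theta<\pi$, and let $\omega=\pi/2-\theta$. Then
\[
\tau A\cosh\xi+ip\sinh\xi=R\cosh(\xi+i\omega).
\]
Since $|\omega|<\pi/2$, we may shift the contour by $-i\omega$, and we find
\begin{equation}\label{I}
I(\tau;A,p)=2e^{-c\tau\theta}K_{ic\tau}(R).
\end{equation}
We have $\frac{d}{d\tau}(\tau\theta)=\theta+\sin\theta\cos\theta>0$. As $c\ge0$, the exponential factor in \eqref{I} is nonincreasing. Moreover $R=R(\tau)$ is increasing, and $R\ge\tau A\ge c\tau$ because $c\le1$. For $\tau_1<\tau_2$, Claim 1 thus gives
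\[
0<K_{ic\tau_2}(R(\tau_2))\le K_{ic\tau_1}(R(\tau_2))\le K_{ic\tau_1}(R(\tau_1)).
\]
This proves that the law of $X$ is in $\TR$.

\medskip
\textbf{Necessity of $c\le1$:} Let $c>1$ and $q(y)=e^{-\cosh y}/(2K_0(1))$. Then $e^Y$ has an HCM density. The contour shift used for \eqref{I} gives
\[
\EE[e^{itX}]=e^{-ct\arctan t}\,K_{ict}\big(\sqrt{1+t^2}\big)/K_0(1),\qquad t\ge0 .
\]
If $X$ were infinitely divisible, this function would have no zero. Assume so, and let $S$ be the set of $t\ge0$ such that $K_{ict}>0$ on $[\sqrt{1+t^2},\infty)$. It contains $0$, and it is open in $[0,\infty)$ by Claim 1 and continuity. It is also closed. Indeed, at a limit point $t$ the function $K_{ict}$ is nonnegative on this interval and nonzero at its endpoint, and a nontrivial solution of Bessel's equation has no double zero. Hence $S=[0,\infty)$.

On the other hand, $w(v)=K_{ict}(e^v)$ solves $w''+(c^2t^2-e^{2v})w=0$. Fix $1<c_1<c_2<c$. The interval $c_1t\le e^v\le c_2t$ has a fixed length, and the coefficient of $w$ is at least $(c^2-c_2^2)t^2$ on it. By Sturm's comparison theorem, $K_{ict}$ has a zero in $[c_1t,c_2t]$ for large $t$. This contradicts $S=[0,\infty)$, so $X$ is not infinitely divisible.

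\medskip
\textbf{Necessity of $c\ge0$:} For $N,T>0$, take $q(y)$ proportional to $\exp(Ny-e^y/T)$, so that $e^Y$ is a gamma variable. Formula \eqref{Phi} remains valid. Suppose that the law of $X$ is in $\TR$ for all $N,T$. Up to a constant factor, the integral \eqref{Phi} converges as $T\to\infty$ to
\[
\Psi(z)=e^{-\pi cz/2}K_{N+icz}(z).
\]
So $|\Psi|$ is nonincreasing along horizontal half-lines in $\{\Re z>0\}$. The function $\Psi$ is holomorphic near $-is$ for $s>0$, and by \cite[(10.27.8)]{NIST},
\[
\Psi(-is)=\frac{\pi i}2\,e^{i\pi N/2}\,e^{i\pi cs}\,H^{(1)}_{N+cs}(s).
\]
As $\nu\to+\infty$, the Hankel function satisfies $H^{(1)}_\nu(s)\sim-i\pi^{-1}\Gamma(\nu)(2/s)^\nu$ uniformly for $s\in[1,2]$. Hence $\Psi(-is)\neq0$ on $[1,2]$ for large $N$, and the increment of its argument over $[1,2]$ tends to $\pi c$ as $N\to\infty$. By continuity,
\[
\frac d{ds}\arg\Psi(-is)=-\Re\frac{\Psi'}{\Psi}(-is)\ge0 .
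\]
Therefore $c\ge0$. \qed

\subsection{Proof of Claim 1}
The real function $k_\mu=K_{i\mu}$ satisfies
\[
(xk_\mu')'=\Big(x-\frac{\mu^2}x\Big)k_\mu,\qquad k_\mu(x)\sim-k_\mu'(x)\sim\sqrt{\frac\pi{2x}}\,e^{-x}\quad(x\to\infty).
\]
Suppose that $k_\mu>0$ on $(x_0,\infty)$, where $x_0>0$ and $x_0\ge\mu$. Integrating the equation from infinity gives $k_\mu'<0$ on $[x_0,\infty)$, and so $k_\mu(x_0)>0$. Thus $k_\mu$ can have no largest zero in the range considered, and it is positive and decreasing there.

For $\nu<\mu$, the function $x(k_\mu'k_\nu-k_\mu k_\nu')$ vanishes at infinity and has derivative $(\nu^2-\mu^2)k_\mu k_\nu/x<0$ on $[\mu,\infty)$. It is therefore positive, so $k_\mu/k_\nu$ increases to its limit $1$. \qed

\section{Proof of Theorem \ref{main}}\label{s3}

\textbf{Part (i):} The function $w(x)=(1+x^2)^{-\gamma}$ has
\[
-\frac{w'}{w}(z)=\frac\gamma{z-i}+\frac\gamma{z+i}.
\]
On the line $\Im z=1$, the first term is real and the second has negative imaginary part. So \eqref{score} holds with $\alpha_\pm=0$, and Lemma \ref{lem} applies to $w$.

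Let $X$ have density proportional to $fw$, and define $U$ by $X=\kappa(\log U)$. Since $\kappa'(\log u)=(1+u)^2/(2\pi u)$, the density of $U$ is proportional to
\[
f(\kappa(\log u))\cdot\big[(1+u)^{3\gamma}w(\kappa(\log u))\big]\cdot(1+u)^{2-3\gamma}u^{-2}.
\]
The three factors are HCM, the last one because $\gamma\ge2/3$. Now $2\pi X=U-1/U+2\log U$, and Theorem \ref{trans} gives the result.

\medskip
\textbf{Part (ii):} Let $\Omega=\CC\setminus\{s\in\RR:|s|\ge1\}$. Let $\cP$ be the convex cone of functions which are holomorphic on $\Omega$, real on $(-1,1)$, and have nonnegative imaginary part on $\HH$. By Nevanlinna's formula, these are the functions
\begin{equation}\label{Nev}
P(s)=P(0)+\int_{[-1,1]}\frac{s}{1-sx}\,\mu(dx)
\end{equation}
with $\mu$ a finite positive measure. A nonconstant $P\in\cP$ has $P'>0$ on $(-1,1)$ and $\Im P>0$ on $\HH$.

For $-1<s_1<s_2<1$, formula \eqref{Nev} gives $P(s_2)-P(s_1)\ge(s_2-s_1)\mu([-1,1])/4$. So a subset of $\cP$ which is bounded at two points of $(-1,1)$ is a normal family on $\Omega$. In particular, $\cP$ is closed under pointwise convergence on $(-1,1)$. Derivatives of pointwise convergent convex functions are locally bounded, so we also have:
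\begin{itemize}
\item[(F4)] If $\Lambda_n'\in\cP$ and $\Lambda_n$ converges pointwise on $(-1,1)$ to a finite real function $\Lambda$, then $\Lambda$ is differentiable, $\Lambda'\in\cP$, and $\Lambda_n'\to\Lambda'$ locally uniformly on $\Omega$.
\end{itemize}

We may assume that $f\le1$. Put
\[
F(y)=-\log f(\kappa(y))\ge0,\qquad k(y)=y+\sinh y.
\]
Let $L(y)$ be either $\cosh y$ or $\log(1+e^y/t)$ with $t>0$. For $\delta\ge0$ and $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, define
\[
W=\cosh+\,\varepsilon F+\delta L,\qquad \Lambda_{\varepsilon,\delta}(s)=\max_{y\in\RR}\,\{sk(y)-W(y)\},\quad |s|<1 .
\]
Let $n\varepsilon$ be a positive integer, and let $Y_n$ have density proportional to $e^{-nW}\kappa'/(1+\kappa^2)$. Then $\kappa(Y_n)$ has density proportional to $f^{n\varepsilon}g/(1+x^2)$, where $g\circ\kappa=e^{-n\cosh-n\delta L}$. By (F1), $g$ is a bounded element of $\cH$. By hypothesis, the law of $k(Y_n)$ is therefore in $\TR$.

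Applying (F3) at $z=-ins$, we see that the derivative of
\[
s\longmapsto\frac1n\log\int_\RR e^{n(sk(y)-W(y))}\frac{\kappa'(y)}{1+\kappa(y)^2}\,dy
\]
belongs to $\cP$. These functions converge to $\Lambda_{\varepsilon,\delta}$ as $n\to\infty$, so $\Lambda_{\varepsilon,\delta}'\in\cP$ by (F4). If $y$ is a maximizer for $s$, then $k(y)$ is a subgradient of $\Lambda_{\varepsilon,\delta}$ at $s$. Hence the maximizer $y=y_{\varepsilon,\delta}(s)$ is unique, and it satisfies
\begin{equation}\label{crit}
\Lambda_{\varepsilon,\delta}'(s)=k(y),\qquad s=\frac{\sinh y+\varepsilon F'(y)+\delta L'(y)}{1+\cosh y}.
\end{equation}
The second identity shows that $\Lambda'_{\varepsilon,\delta}$ is not constant. Write $y_\varepsilon=y_{\varepsilon,0}$ and $\zeta_\varepsilon=\tanh(y_\varepsilon/2)$.

\medskip
\textbf{Claim 2.} \textit{The function $\zeta_\varepsilon$ belongs to $\cP$.}
\medskip

Assume the claim, and let $\mu$ represent $\zeta_\varepsilon$ in \eqref{Nev}. Since $|\zeta_\varepsilon|<1$ on $(-1,1)$, we have $\int(1-x^2)^{-1}\mu(dx)\le1$. The affine function which agrees with $s/(1-sx)$ at $s=\pm1$ is $(s+x)/(1-x^2)$, and
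\[
\frac{s+x}{1-x^2}-\frac s{1-sx}=\frac{x(1-s^2)}{(1-x^2)(1-sx)}.
\]
It follows that
\[
\frac{s-\zeta_\varepsilon(s)}{1-s^2}=\frac{1-\zeta_\varepsilon(1-)}{2(1-s)}-\frac{1+\zeta_\varepsilon(-1+)}{2(1+s)}+\int\frac{x}{1-sx}\,\frac{\mu(dx)}{1-x^2}.
\]
The right-hand side is a sum of three elements of $\cP$.

For $\zeta=\tanh(y/2)$ we have
\begin{equation}\label{half}
\frac{\sinh y}{1+\cosh y}=\zeta,\qquad \frac1{1+\cosh y}=\frac{1-\zeta^2}2,\qquad e^y=\frac{1+\zeta}{1-\zeta}.
\end{equation}
So \eqref{crit} with $\delta=0$ shows that
\begin{equation}\label{lim}
F'(y_\varepsilon(s))\,\frac{1-\zeta_\varepsilon(s)^2}{1-s^2}=\frac2\varepsilon\cdot\frac{s-\zeta_\varepsilon(s)}{1-s^2}\ \in\ \cP .
\end{equation}
Let $\varepsilon\to0$. Then $\Lambda_{\varepsilon,0}(s)$ increases to $\max_y\{sk(y)-\cosh y\}$, and the maximizer there is $\log\frac{1+s}{1-s}$. By (F4) and \eqref{crit}, $y_\varepsilon(s)\to\log\frac{1+s}{1-s}$ and $\zeta_\varepsilon(s)\to s$. Passing to the limit in \eqref{lim}, we conclude that $s\mapsto F'(\log\frac{1+s}{1-s})$ belongs to $\cP$.

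The map $u=(1+s)/(1-s)$ sends $\Omega$ onto $\CC\setminus(-\infty,0]$ and preserves $\HH$. For $h(u)=f(\kappa(\log u))$ we have $-uh'(u)/h(u)=F'(\log u)$. By (F1), $h$ is HCM, that is, $f\in\cH$. \qed

\subsection{Proof of Claim 2}
Fix $\varepsilon$, and write $y=y_\varepsilon$, $\zeta=\zeta_\varepsilon$, $P=\Lambda_{\varepsilon,0}'$ and $P_\delta=\Lambda_{\varepsilon,\delta}'$. The zero set $Z$ of $P'$ is discrete in $\Omega$ and does not meet $(-1,1)$. We first show that, for each choice of $L$, the function
\[
G_L(s)=\frac{L'(y(s))}{1+\cosh y(s)}
\]
continues holomorphically from a real neighbourhood of $0$ to $\Omega\setminus Z$.

Let $O\ni0$ be a connected open set, relatively compact in $\Omega\setminus Z$. By compactness, there are $\eta,\eta'>0$ with the following property. For every $s\in\overline O$, the function $P$ is injective on the disc $\{|s'-s|\le\eta\}\subset\Omega$, and $|P(s')-P(s)|\ge\eta'$ on its boundary.

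As $\delta\downarrow0$, $\Lambda_{\varepsilon,\delta}$ increases to $\Lambda_{\varepsilon,0}$, so $P_\delta\to P$ locally uniformly by (F4). Fix a small $\delta>0$. By Rouch\'e's theorem, for each $s\in O$ the equation $P_\delta(s')=P(s)$ has exactly one solution $s'=S(s)$ with $|s'-s|<\eta$, and this solution is simple. The function $S$ is holomorphic on $O$. By uniqueness, it is real at real points.

For real $s$, the first identity in \eqref{crit} now gives $y_{\varepsilon,\delta}(S(s))=y(s)$. The second one then gives $S(s)-s=\delta G_L(s)$. So $G_L$ extends holomorphically to $O$, and by exhaustion to $\Omega\setminus Z$.

For $L=\cosh$, \eqref{half} gives $G_L=\zeta$. Thus $\zeta$ is holomorphic on $\Omega\setminus Z$. For $L(y)=\log(1+e^y/t)$, \eqref{half} and the identity theorem give
\[
2\big(1+t+(1-t)\zeta\big)\,G_L=(1+\zeta)^2(1-\zeta)\qquad\text{on }\Omega\setminus Z .
\]
Hence $\zeta$ never takes the value $(t+1)/(t-1)$, for $t\ne1$. As $t$ varies, these values fill $\RR\setminus[-1,1]$. Since $\zeta$ is nonconstant, it is an open map, and so it omits $\pm1$ as well. Thus $\zeta$ maps $\Omega\setminus Z$ into $\Omega$. The domain $\Omega$ is conformally equivalent to a disc, so the points of $Z$ are removable singularities, and $\zeta$ is a holomorphic self-map of $\Omega$.

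By the identity theorem, $P=k\big(\log\frac{1+\zeta}{1-\zeta}\big)$ on $\Omega$. If $\zeta(s)$ were real for some $s\in\HH$, it would lie in $(-1,1)$, and $P(s)$ would be real. This is impossible, so $\Im\zeta$ has a constant sign on $\HH$. That sign is positive, because $P'(0)>0$ implies $\zeta'(0)>0$. \qed

\section{Proof of Lemma \ref{lem}}\label{s4}

We first check that $\kappa$ maps the half-strip $\{v+i\theta:v>0,\ 0<\theta<\pi\}$ into $D_+$. We have
\[
\pi\kappa(v+i\theta)=(v+\sinh v\cos\theta)+i(\theta+\cosh v\sin\theta),
\]
and the imaginary part is positive. Suppose that the real part is nonpositive. Then $\theta'=\pi-\theta$ lies in $(0,\pi/2)$ and $\cos\theta'\ge v/\sinh v>1/\cosh v$. Hence $\cosh v\sin\theta'>\tan\theta'>\theta'$, which means that $\Im\kappa(v+i\theta)>1$.

By symmetry, the opposite half-strip is mapped into $D_-$. Moreover, $\kappa$ maps the segment $[0,i\pi)$ onto $[0,i)$, and
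\begin{equation}\label{top}
\kappa(\eta+i\pi)=i-\frac{\sinh\eta-\eta}\pi,\qquad\kappa'(\eta+i\pi)=\frac{1-\cosh\eta}\pi .
\end{equation}
For real $\eta$ with $\pm\eta>0$, the first of these numbers lies on $\ell_\pm$ and the second is negative.

Let $h(u)=(1+u)^{3\gamma}f(\kappa(\log u))$. Then
\[
Q(u):=-\frac{uh'(u)}{h(u)}=\rho(\kappa(y))\,\kappa'(y)-\frac{3\gamma u}{1+u},\qquad y=\log u .
\]
Use $\rho_\pm$ in this formula when $\pm\Re y>0$, and the extension of $\rho$ to the strip near the segment $[0,i\pi)$. These definitions agree where they overlap. They extend $Q$ holomorphically to $\HH$, and continuously to $\overline\HH\setminus\{0,-1\}$. The function $Q$ is real on $(0,\infty)$. By \eqref{score} and \eqref{top}, $\Im Q\ge0$ on $(-\infty,0)\setminus\{-1\}$.

It remains to control the points $-1$, $0$ and $\infty$. As $\eta=y-i\pi\to0$, \eqref{top} gives $\kappa'(y)/(\kappa(y)-i)\sim3/\eta$, while $1+u\sim-\eta$. So the two singular terms in $Q$ cancel, and $Q(u)=o(|1+u|^{-1})$ as $u\to-1$. Since $\kappa'(y)=(1+u)^2/(2\pi u)$, the function
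\[
Q_0(u)=Q(u)-\frac{\alpha_+u}{2\pi}+\frac{\alpha_-}{2\pi u}
\]
is $o(|u|)$ at infinity, $o(|u|^{-1})$ at $0$, and $o(|1+u|^{-1})$ at $-1$.

Apply the maximum principle to $-\Im Q_0$ on $\{u\in\HH: r<|u|<1/r,\ |1+u|>r\}$. This function is nonpositive on the real part of the boundary, and it is $o(1/r)$ on the three semicircles. Seen from a fixed point, the semicircles have harmonic measure $O(r)$. Letting $r\to0$, we get $\Im Q_0\ge0$ on $\HH$. As $\alpha_\pm\ge0$, we also have $\Im Q\ge0$ on $\HH$.

By reflection and (F1), $h$ is HCM. Multiplying by the HCM function $(1+u)^{-3\gamma}$ shows that $f\in\cH$. \qed

\section{Proof of Corollary \ref{cor}}\label{s5}

\textbf{Part (i):} Let $U$ have density proportional to $h(u)/u$. Then $(U-1/U)/2$ has the stated density, and Theorem \ref{trans} applies with $c=0$.

\medskip
\textbf{Part (ii):} The function is positive and bounded by $(1+x^2)^{-\gamma}$, so it is integrable. Every GGC is a weak limit of finite convolutions of gamma laws. By Theorem \ref{main} (i) and the closure properties of $\cH$, it is therefore enough to show that $\cH$ contains
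\[
f_1=e^{\beta x-\alpha\sqrt{1+x^2}},\qquad f_2=\frac1{s+\sqrt{1+x^2}},\qquad f_3=\frac1{|s+(1+ix)^p|^2}
\]
for $s>0$ and $0<p<2/3$. We verify \eqref{score} with $\gamma=0$. Apart from the factor $e^{\beta x}$, which adds the real constant $-\beta$ to $\rho$, these functions are even. So it suffices to work on $D_+$.

On $D_+\cup\ell_+$, the continuation of $\sqrt{1+x^2}$ is $r=\sqrt{z-i}\,\sqrt{z+i}$, with $\arg(z\mp i)\in(-\pi/2,\pi]$. It satisfies $|\arg r|<\pi$, and $r/z\to1$ at infinity. For $f_1$ and $f_2$ we have, respectively,
\[
\rho_+=\frac{\alpha z}r-\beta,\qquad \rho_+=\frac z{r(r+s)} .
\]
The limits in \eqref{score} hold, with $\alpha_\pm=\alpha\mp\beta$ for $f_1$ and $\alpha_\pm=0$ for $f_2$. At a point $z=i-t$ of $\ell_+$,
\[
\arg z=\pi-\arctan\frac1t,\qquad\arg r=\pi-\frac12\arctan\frac2t .
\]
Since $\arctan(1/t)<\arctan(2/t)<2\arctan(1/t)$, we get
\[
-\pi<\arg z-2\arg r<\arg z-\arg r<0 .
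\]
Also $0<\arg(r+s)<\arg r$. Hence $\Im\rho_+\le0$ on $\ell_+$ in both cases.

For $f_3$, put $B(w)=pw^p/(s+w^p)$. Then
\[
\rho_+(z)=\frac{B(1+iz)}{z-i}+\frac{B(1-iz)}{z+i},
\]
where $0<\arg(1+iz)\le3\pi/2$ and $\Re(1-iz)>0$. Since $3\pi p/2<\pi$, the function $B$ is bounded on these sets, and it tends to $0$ at $0$. So the limits in \eqref{score} hold with $\alpha_\pm=0$.

At $z=i-t$, we have $\Im B(1+iz)>0$ and $z-i<0$, so the first term has negative imaginary part. The second term equals $-iB(w)/w$ with $w=2+it$. Since $0<\arg B(w)<\arg w<\pi/2$, its imaginary part is negative as well. Lemma \ref{lem} now shows that $f_1,f_2,f_3\in\cH$. \qed

\begin{remark}\label{rem}
All the factors in Corollary \ref{cor} (ii) are built on the same pair of singular points $\pm i$. Some such restriction is necessary. The product of the Cauchy densities centered at $1$ and $-1$ is proportional to $1/(x^4+4)$. Its characteristic function $e^{-|t|}(\cos t+\sin|t|)$ has zeros, so this law is not infinitely divisible.

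Products of centered Cauchy densities with different scales, which were studied by Takano \cite{Tak98}, can fail too. After normalization, $\prod_{j=1}^n(1+x^2/j^{4/3})^{-1}$ converges in $L^1$ to a non-Gaussian density bounded by $C\,2^{-|x|^{3/2}}$. By \cite[Theorem 26.1]{Sat99}, the limit is not infinitely divisible. Hence neither is the finite product, once $n$ is large.
\end{remark}

\end{document}
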